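\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}{\mathbf b}
\newcommand{\pw}{\partial_\omega}
\newcommand{\pb}{\partial_{\mathbf b}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Traveling waves for non-resistive MHD]{Large amplitude traveling waves for the non-resistive MHD system in the full range of exponents}
\author{Claude}
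\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth traveling waves of the viscous, non-resistive MHD system on $\T^2$ and $\T^3$, driven by a force $\lambda^{1+\eta}f(x+\lambda\omega t)$, for every $\eta\in(0,1)$, almost every $\omega$ and all large $\lambda$. We find the leading terms of the velocity and of the magnetic fluctuation, which have sizes $\lambda^\eta$ and $\lambda^{\eta-1}$. Ciampa, Montalto and Terracina had obtained such waves on $\T^2$, for small $\eta$ and for $\omega$ in a set depending on $\lambda$. On $\T^2$ our range is optimal: waves with velocity $O(\lambda^\eta)$ and vanishing magnetic fluctuation exist for every smooth force, along some sequence $\lambda\to\infty$, if and only if $\eta<1$ and $\omega$ is Diophantine. The proof uses Lagrangian variables, in which the linearized operator is inverted by Neumann series outside a set of parameters of codimension two.
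\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the viscous, non-resistive equations of incompressible magnetohydrodynamics on $\T^d=(\R/2\pi\Z)^d$, $d\ge2$:
\begin{equation}\label{mhd}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=\Delta u+b\cdot\nabla b+\lambda^{1+\eta}f(x+\lambda\omega t),\\
\partial_tb+u\cdot\nabla b=b\cdot\nabla u,\qquad \dive u=\dive b=0 .
\end{cases}
\end{equation}
Here $f\in C^\infty(\T^d,\R^d)$ has zero average, $\omega\in\R^d$, $\eta>0$, and $\lambda$ is large.

The magnetic field is not diffused, and this makes global solutions hard to find. They are known for small perturbations of a constant field \cite{LXZ,AZ}; see also \cite{CL} for solutions relaxing to small equilibria. Without magnetic field, a rapidly oscillating force of fixed size produces a small periodic response \cite{CMTZ}. Small quasi-periodic solutions of the forced Euler and Navier--Stokes equations were built by KAM methods in \cite{BM,FM}.

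The closest work to ours is by Ciampa, Montalto and Terracina \cite{CMT}. They treat $d=2$ and a small exponent; their choice of constants requires $\eta<1/516$. For $\omega$ in a set $\mathcal O_\lambda$ of asymptotically full measure they find traveling waves whose velocity $U$ and magnetic fluctuation $B$ satisfy
\[
\lambda^\eta\lesssim\|U\|_{H^S}\lesssim\lambda^{3\eta},\qquad \|B\|_{H^S}\lesssim\lambda^{-3\eta}.
\]
They leave the three-dimensional case open. Bianchini, Franzoi, Montalto and Terracina \cite{BFMT} later reached the range $0<\eta<1$ for the $\beta$-plane equation, a scalar two-dimensional model without magnetic field, again on sets of frequencies depending on $\lambda$. The dynamics near those waves is studied in \cite{FFM}. We know of no improvement of \cite{CMT} for \eqref{mhd}.

\subsection{Main results}
Fix $\bb\in\R^d$, and write $\pw=\omega\cdot\nabla$, $\pb=\bb\cdot\nabla$. The fields $(u,b,p)=(U,\bb+B,P)(x+\lambda\omega t)$ solve \eqref{mhd} if and only if
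\begin{equation}\label{tw}
\begin{cases}
\lambda\pw U+U\cdot\nabla U+\nabla P=\Delta U+(\bb+B)\cdot\nabla B+\lambda^{1+\eta}f,\\
\lambda\pw B+U\cdot\nabla B=(\bb+B)\cdot\nabla U,\qquad\dive U=\dive B=0.
\end{cases}
\end{equation}
By a solution we always mean a real $C^\infty$ solution with $U,B,P$ of zero average. Let $\PP$ be the orthogonal projector onto divergence-free fields of zero average. We write $\omega\in\DC(\gamma,\tau)$ if $|\omega\cdot k|\ge\gamma|k|^{-\tau}$ for all $k\in\Z^d\setminus\{0\}$. We call $\omega$ Diophantine if this holds for some $\gamma>0$ and $\tau\ge d-1$.

\begin{thm}\label{thm1}
Let $d\in\{2,3\}$, $\bb\in\R^d$, $0<\eta<1$, and let $f\in C^\infty(\T^d,\R^d)$ have zero average. For almost every $\omega\in\R^d$ there are constants $\lambda_0$ and $C_s$ such that, for every $\lambda\ge\lambda_0$, system \eqref{tw} has a solution satisfying, for all $s\ge0$,
\begin{equation}\label{asy}
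\begin{aligned}
\|U-\lambda^\eta\,\pw^{-1}\PP f\|_{H^s}&\le C_s\lambda^{2\eta-1},\\
\|B-\lambda^{\eta-1}\,\pb\pw^{-2}\PP f\|_{H^s}&\le C_s\lambda^{2\eta-2},\\
\|P-\lambda^{1+\eta}\Delta^{-1}\dive f\|_{H^s}&\le C_s\lambda^{2\eta}.
\end{aligned}
\end{equation}
\end{thm}

The non-degeneracy assumption of \cite{CMT} amounts to $\pb\PP f\neq0$. Under it, \eqref{asy} gives $\|U\|_{H^s}\simeq\lambda^\eta$ and $\|B\|_{H^s}\simeq\lambda^{\eta-1}$.

The next theorem concerns individual frequencies, in any dimension. It uses the following condition: for some $C>0$,
\begin{equation}\label{T}\tag{T}
|\bb\cdot k|\le C\big(|\bb\cdot k|^2+|k|^2|\omega\cdot k|\big)\qquad\text{for all }k\in\Z^d .
\end{equation}
By Lemma \ref{lemT}, condition \eqref{T} is automatic for $d=2$ and $\omega\ne0$, and it holds for almost every $\omega$ if $d=3$. It holds in any dimension if $\bb$ is a multiple of an integer vector.

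\begin{thm}\label{thm2}
Let $d\ge2$, let $\omega\in\DC(\gamma,\tau)$ and $\bb$ satisfy \eqref{T}, and let $f$ be smooth with zero average.
\begin{enumerate}
\item[(i)] If $0<\eta<1$, then \eqref{tw} has a solution satisfying \eqref{asy} for all $\lambda\geq1$ outside a set of finite Lebesgue measure.
\item[(ii)] Such a solution exists for all large $\lambda$ if $0<\eta<\eta_*$, where
\[
\eta_*=\frac12+\frac{3}{2\tau+4}\quad(d=2),\qquad \eta_*=\frac12+\frac1{\tau+2}\quad(d\ge3).
\]
\item[(iii)] Let $d=2$ and $\tau=1$. There is $\e_0>0$ such that, for $0<\e\le\e_0$ and $\lambda\ge1/\e$, system \eqref{tw} with force $\e\lambda^2f$ has a solution with $\|U\|_{H^s}\le C_s\e\lambda$ and $\|B\|_{H^s}\le C_s\e$.
\end{enumerate}
\end{thm}

For $d=2$, part (ii) makes the full measure set of Theorem \ref{thm1} explicit and independent of $f,\bb,\eta$. It contains every $\omega$ that is Diophantine with each exponent $\tau>1$. Part (iii) reaches the endpoint $\eta=1$ for badly approximable $\omega$ and small forces. Finally, our conditions on $\eta$ and $\omega$ are necessary.

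\begin{thm}\label{thm3}
Let $d=2$, $\bb\ne0$, $\omega\in\R^2$ and $\eta>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every smooth $f$ of zero average, there are $\lambda_n\to\infty$ and solutions $(U_n,B_n,P_n)$ of \eqref{tw} with $\lambda=\lambda_n$ such that $\|U_n\|_{L^2}=O(\lambda_n^\eta)$ and $\|B_n\|_{C^1}\to0$.
\item[(b)] $\eta<1$ and $\omega$ is Diophantine.
\end{enumerate}
\end{thm}

\subsection{Main ideas and strategy of the proof}
Put $\nu=\lambda^{-1}$ and $\e=\lambda^{\eta-1}$. We treat these as independent small parameters.

\smallskip\noindent\textbf{Lagrangian variables.}
The induction equation says that $\lambda\omega+U$ and $\bb+B$ commute. We solve it identically, by taking both fields to be images of constant fields under one volume-preserving map. Lagrangian displacements are classical in MHD \cite{FR}. They are used for the Cauchy problem in \cite{LXZ,AZ}, and a similar device appears in convex integration \cite{EPP}. At the origin, the linearization of the remaining equation has symbol
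\[
m_k=-(\omega\cdot k)^2+i\nu|k|^2\,\omega\cdot k+\nu^2(\bb\cdot k)^2 .
\]
Its modulus controls each of the three terms. Moreover, at any point, every term of the linearized operator has a factor $\pw$ or $\pb$ on the right. Together with \eqref{T}, this makes the variable coefficients a small perturbation at all high frequencies. No pseudo-differential reduction is needed.

\smallskip\noindent\textbf{Resonances.}
For $\eta\geq\eta_*$, polynomially many modes may escape this argument. We treat each of them by a Schur complement and Weierstrass preparation, in the spirit of \cite{CW,Bo}. Viscosity makes the resonance condition a complex equation. A resultant shows that its real solutions lie near isolated points of the $(\e,\nu)$ plane. As $\lambda$ varies, the parameters describe a curve in this plane, and almost every such curve eventually avoids those points. This is why the set of frequencies does not depend on $\lambda$.

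\smallskip\noindent\textbf{The nonlinear scheme.}
As in \cite{BFMT}, we start from an approximate solution of high order. We then run a Nash--Moser iteration with an approximate inverse in the sense of Zehnder \cite{Ze}. The parameters stay fixed during the iteration.

\subsection*{Remarks and future perspectives}
The strongest conceivable statement is that \eqref{tw} has a solution for every force, speed and direction. We neither prove nor disprove it, since Theorem \ref{thm3} does not exclude waves with $B$ of order one or larger. We also do not know whether the exceptional set in Theorem \ref{thm2}(i) can always be taken bounded. The inviscid system and waves with more than $d$ frequencies, both proposed in \cite{CMT}, are not treated here.

\subsection*{Outline of the paper}
Sections \ref{s2} and \ref{s3} set up the equation and its linearization, which is inverted in Sections \ref{s4} and \ref{s5}. Sections \ref{s6} and \ref{s7} solve the nonlinear problem. Section \ref{s8} contains the measure estimates, and Section \ref{s9} proves the theorems.

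\section{Function spaces, norms and linear operators}\label{s2}

In Sections \ref{s2}--\ref{s7} we fix $\omega\in\DC(\gamma,\tau)$ and $\bb$ satisfying \eqref{T}, and an integer $\sigma\ge3\tau+d+10$. Implicit constants may depend on the fixed data. They never depend on $\e$, $\nu$, the Fourier modes, or the parameters $\delta,\Lambda$ introduced below.

\subsection{Norms}
Let $\langle k\rangle=1+|k|$ and $\|u\|_s=\sum_k\langle k\rangle^s|\hat u(k)|$ for $s\ge0$. For integer $s$ we have $\|u\|_{C^s}\lesssim_s\|u\|_s\lesssim_s\|u\|_{C^{s+d}}$. H\"older's inequality gives
\begin{equation}\label{interp}
\|u\|_s\le\|u\|_0^{1-s/t}\|u\|_t^{s/t},\qquad 0\le s\le t .
\end{equation}
The projector $\Pi_N$ onto the modes $\langle k\rangle\le N$ satisfies $\|\Pi_Nu\|_{s+t}\le N^t\|u\|_s$ and $\|u-\Pi_Nu\|_s\le N^{-t}\|u\|_{s+t}$.

Let $\cH$ be the space of real, smooth, divergence-free fields of zero average. An operator $R$ on its complexification has blocks $R_{lk}:E_k\to E_l$, where $k,l\in\Z^d\setminus\{0\}$ and $E_k=\{e\in\C^d:e\cdot k=0\}$. Set
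\[
|R|_s=\sum_{j\in\Z^d}\langle j\rangle^s\sup_k|R_{k+j,k}| .
\]
Since $\langle k_1+\dots+k_n\rangle\le n\max_i\langle k_i\rangle$, we have
\begin{equation}\label{prod}
|R_1\cdots R_n|_s\le n^s\sum_i|R_i|_s\prod_{i'\ne i}|R_{i'}|_0,\qquad
\|Ru\|_s\le2^s\big(|R|_0\|u\|_s+|R|_s\|u\|_0\big).
\end{equation}
The first inequality also holds for products of functions. It implies
\begin{equation}\label{neumann}
|R|_0\le\tfrac12\quad\Longrightarrow\quad|(I+R)^{-1}-I|_s\lesssim_s|R|_s\quad\text{for all }s\ge0 .
\end{equation}

\subsection{Volume-preserving maps}
Our convention is $(\nabla\xi)_{ij}=\partial_j\xi_i$.

\begin{lem}\label{chart}
There are $r_0>0$ and a holomorphic map $\Phi$, defined on the complex fields with $w=\PP w$ and $\|w\|_1<r_0$ and real on real fields, with the following properties. The field $\xi=\Phi(w)$ has zero average, $\|\nabla\xi\|_0\le\frac12$, and $F=I+\nabla\xi$ has determinant $1$. For $s\ge1$,
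\begin{gather*}
\|\Phi(w)-w\|_s\lesssim_s\|w\|_1\|w\|_s,\qquad
\|\Phi'(w)u\|_s\lesssim_s\|u\|_s+\|w\|_s\|u\|_1,\\
\|\Phi''(w)[u,u]\|_s\lesssim_s(1+\|w\|_s)\|u\|_s^2 .
\end{gather*}
Moreover $\Phi'(w)\,\PP(F\zeta)=F\zeta$ for $w,\zeta\in\cH$.
\end{lem}

\begin{proof}
Write $\det(I+Z)=1+\operatorname{tr}Z+q(Z)$, where $q$ is the sum of the principal minors of size at least two. Minors of a gradient have zero average, so it suffices to solve
\[
\xi=w-\nabla\Delta^{-1}q(\nabla\xi).
\]
Let $\sum_n\Phi_n(w,\dots,w)$ be the formal solution, with $\Phi_n$ multilinear and $\Phi_1=I$. The symbol of $\nabla^2\Delta^{-1}$ is bounded. We may therefore compare with the convergent power series $z(y)$ solving $z=y+C(z^2+\dots+z^d)$. This bounds the Fourier coefficients of $\nabla\Phi_n(w_1,\dots,w_n)$ by $C_1^n\,|\widehat{\nabla w_1}|*\dots*|\widehat{\nabla w_n}|$. Summing with the help of \eqref{prod} gives convergence and the estimates, on a ball independent of $s$.

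For $\zeta\in\cH$, the field $F\zeta$ has zero average, and
\[
\operatorname{tr}\big(F^{-1}\nabla(F\zeta)\big)=\dive\zeta+\zeta\cdot\nabla\log\det F=0 .
\]
Hence $z=F\zeta$ solves $z=\PP(F\zeta)-\nabla\Delta^{-1}\big(q'(\nabla\xi)\nabla z\big)$. So does $\Phi'(w)\PP(F\zeta)$, and the solution is unique if $r_0$ is small.
\end{proof}

\section{The linearized operator}\label{s3}

For $w\in\cH$ with $\|w\|_1<r_0$, let
\[
\xi=\Phi(w),\qquad X=\id+\xi,\qquad F=\nabla X,\qquad G=F^TF .
\]
Then $X$ is a volume-preserving diffeomorphism of $\T^d$. The push-forward $X_*z=(Fz)\circ X^{-1}$ preserves Lie brackets. It also maps divergence-free fields bijectively onto themselves and preserves their averages, because $\int z\cdot\nabla\xi=0$. With $\Delta_G=\dive(G^{-1}\nabla\,\cdot\,)$ acting componentwise, define
\begin{equation}\label{defF}
\cF(w)=\PP F^T\big(\pw^2\xi-\nu\Delta_G\pw\xi-\nu^2\pb^2\xi-\e f\circ X\big).
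\end{equation}

\begin{lem}\label{lag}
If $\cF(w)=0$, then
\begin{equation}\label{UB}
U=\nu^{-1}(\pw\xi)\circ X^{-1},\qquad B=(\pb\xi)\circ X^{-1}
\end{equation}
solve \eqref{tw}, for a suitable $P$, with $\lambda=\nu^{-1}$ and force $\e\lambda^2f$.
\end{lem}

\begin{proof}
The fields $v=X_*\omega=\omega+\nu U$ and $h=X_*\bb=\bb+B$ are divergence-free, have averages $\omega$ and $\bb$, and commute. The last property is the induction equation. The field
\begin{equation}\label{E}
E=v\cdot\nabla v-\nu\Delta v-\nu^2h\cdot\nabla h-\e f
\end{equation}
has zero average, and $\cF(w)=\PP F^T(E\circ X)$. Thus $\int\cF(w)\cdot\zeta=\int E\cdot X_*\zeta$ for all $\zeta\in\cH$. If $\cF(w)=0$, it follows that $E$ is a gradient. This is the momentum equation.
\end{proof}

Note that $G^{-1}$ is a polynomial in $\nabla\xi$. We use Lemma \ref{chart}, \eqref{prod}, and the standard bound $\|g\circ X\|_{C^s}\lesssim_{s,g}1+\|\xi\|_{C^s}$ for smooth $g$. For $\e,\nu\in[0,1]$ and $\|w\|_\sigma\le1$ they give
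\begin{equation}\label{tameF}
\|\cF(w)\|_s\lesssim_s1+\|w\|_{s+\sigma},\qquad
\|\cF'(w)u\|_0\lesssim\|u\|_\sigma,\qquad
\|\cF''(w)[u,u]\|_0\lesssim\|u\|_\sigma^2 .
\end{equation}
Let $C_\omega$ be the antisymmetric matrix with entries $\partial_j(G\omega)_i-\partial_i(G\omega)_j$. It equals $F^T\pw F-(\pw F)^TF$. Define $C_\bb$ in the same way, and set
\begin{equation}\label{defL}
\cL(w)\zeta=\PP\Big[\pw(G\pw\zeta)+C_\omega\pw\zeta-\nu F^T\Delta_G(F\pw\zeta)-\nu^2\big(\pb(G\pb\zeta)+C_\bb\pb\zeta\big)\Big].
\end{equation}

\begin{lem}\label{lin}
For $\zeta\in\cH$,
\[
\cF'(w)\,\PP(F\zeta)=\cL(w)\zeta+\PP\big(\zeta\cdot\nabla\cF(w)+(\nabla\zeta)^T\cF(w)\big).
\]
\end{lem}

\begin{proof}
Vary $w$ in the direction $\PP(F\zeta)$. By Lemma \ref{chart}, the varied map is $X\circ Y_t$ with $Y_0=\id$ and $\dot Y_0=\zeta$. Hence $\dot v=X_*\pw\zeta$ and $\dot h=X_*\pb\zeta$. For $u=X_*z$ we have
\[
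F^T(v\cdot\nabla u+u\cdot\nabla v)\circ X=F^T\big(\pw(Fz)+(\pw F)z\big)=\pw(Gz)+C_\omega z .
\]
The same holds with $h,\bb$ in place of $v,\omega$, and $(\Delta u)\circ X=\Delta_G(Fz)$. By \eqref{E}, therefore, $\PP F^T(\dot E\circ X)=\cL(w)\zeta$.

The variation of the pull-back contributes the Lie derivative $\zeta\cdot\nabla\alpha+(\nabla\zeta)^T\alpha$ of the one-form $\alpha=F^T(E\circ X)$. The form $\alpha-\cF(w)$ is closed. Its Lie derivative is thus exact, and is annihilated by $\PP$.
\end{proof}

Put $a_k=\omega\cdot k$ and $\beta_k=\bb\cdot k$. The operator $\cL_0=\cL(0)$ is the Fourier multiplier with symbol
\[
m_k=-a_k^2+i\nu|k|^2a_k+\nu^2\beta_k^2 .
\]
Formula \eqref{defL} also makes sense for complex $w$ and $\nu$, and is holomorphic in them.

\begin{lem}\label{entries}
Let $w,\nu$ be complex, with $\|w\|_1<r_0$ and $|\nu|\le1$, and let $\cK=\cL(w)-\cL_0$. For $l=k+j$,
\begin{equation}\label{K}
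|\cK_{lk}|\le c_j\Big(\big(|a_l|+|\nu||k|^2+\chi_{lk}\big)|a_k|+|\nu|^2(1+|\beta_k|)|\beta_k|\Big),
\end{equation}
where $\sum_j\langle j\rangle^sc_j\lesssim_s\|w\|_{s+3}$. Here $\chi_{kk}=0$. For $l\ne k$, $\chi_{lk}=1/|l|$ if $d=2$, and $\chi_{lk}=1$ if $d\ge3$.

The same bound holds for $\cL(w)-\cL(\tilde w)$, with
\[
\sum_j\langle j\rangle^sc_j\lesssim_s\|w-\tilde w\|_{s+3}+\big(\|w\|_{s+3}+\|\tilde w\|_{s+3}\big)\|w-\tilde w\|_1 .
\]
\end{lem}

\begin{proof}
Apply the terms of \eqref{defL} to a single Fourier mode, and estimate their coefficients by Lemma \ref{chart} and \eqref{prod}. The first term gives $|a_l||a_k|$ and the viscous term gives $|\nu||k|^2|a_k|$. The magnetic terms give the last summand, since $|\beta_l|\lesssim|\beta_k|+|j|$.

The matrix $C_\omega$ has zero average, so it does not contribute for $l=k$. If $d=2$, it is a scalar function times the rotation by a right angle. The block of that rotation from $E_k$ to $E_l$ has norm $|l\wedge k|/(|l||k|)\le|j|/|l|$.
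\end{proof}

\section{Inversion of the linearized operator: the non-resonant regime}\label{s4}

In this section $0<\nu\le1$, and we put $p_k=|a_k|+\nu|k|^2$. We have $|m_k|\ge\nu|k|^2|a_k|$, and
\[
a_k^2+\nu^2\beta_k^2\le|a_k^2-\nu^2\beta_k^2|+2\nu|a_k\beta_k|\le(1+2|\bb|)|m_k| .
\]
Consequently
\begin{equation}\label{m}
|m_k|\gtrsim p_k|a_k|+\nu^2\beta_k^2\gtrsim|k|^{-2\tau}.
\end{equation}
If $d=2$, we also have
\begin{equation}\label{T2}
|k||\beta_k|\lesssim\beta_k^2+|k||a_k| .
\end{equation}
Indeed, either $\bb$ is a multiple of $\omega$, and then $|\beta_k|\lesssim|a_k|$, or the two vectors are independent, and then $|k|\lesssim|a_k|+|\beta_k|$.

\begin{lem}\label{lemTT}
Let $T=\cK\cL_0^{-1}$ and $l=k+j$. Then
\begin{align}
|T_{lk}|&\lesssim\langle j\rangle c_j\Big(1+\frac{\mathbf 1_{j\ne0}}{p_k}\Big)&&\text{for }d\ge2,\label{Ta}\\
|T_{lk}|&\lesssim\langle j\rangle^2c_j\,\frac{p_l}{p_k}\Big(1+\frac{\mathbf 1_{j\ne0}}{|l|p_l}\Big)&&\text{for }d=2.\label{Tb}
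\end{align}
\end{lem}

\begin{proof}
By \eqref{T} and \eqref{m}, $\nu^2(1+|\beta_k|)|\beta_k|\lesssim|m_k|$. Also $|a_l|\le|a_k|+|\omega||j|$ and $|a_k|\lesssim|m_k|/p_k$. Inserting these bounds in \eqref{K} gives \eqref{Ta}.

Let $d=2$. Since $|a_l|+\nu|k|^2\le\langle j\rangle^2p_l$ and $1+|\beta_k|\lesssim|k|$, the bracket in \eqref{K} is at most a constant times
\[
\langle j\rangle^2p_l\Big(1+\frac{\mathbf 1_{j\ne0}}{|l|p_l}\Big)\Big(|a_k|+\frac{\nu|\beta_k|}{|k|}\Big).
\]
By \eqref{m} and \eqref{T2}, the last factor is $\lesssim|m_k|/p_k$. This proves \eqref{Tb}.
\end{proof}

Define
\[
\theta_k=\begin{cases}\min\{1,|k|p_k\}&\text{if }d=2,\\ \min\{1,p_k\}&\text{if }d\ge3,\end{cases}
\qquad\kappa=\inf_{k\ne0}\theta_k^{1/2}.
\]
We use the Diophantine condition for $|k|\le\nu^{-1/(\tau+2)}$ and the term $\nu|k|^2$ for larger $k$. This gives
\begin{equation}\label{kappa}
\kappa\gtrsim\nu^{1-\eta_*}.
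\end{equation}

\begin{prop}\label{inv1}
There is $c>0$ such that, if $w\in\cH$ and $\|w\|_\sigma\le c\kappa$, then $\cL(w)$ is invertible on $\cH$ and
\[
\|\cL(w)^{-1}g\|_s\lesssim_s\|g\|_{s+\sigma}+\kappa^{-1}\|w\|_{s+\sigma}\|g\|_\sigma .
\]
\end{prop}

\begin{proof}
Let $W$ be the multiplier with symbol $p_k\theta_k^{-1/2}$ if $d=2$, and $\theta_k^{1/2}$ if $d\ge3$. In both cases $|k|^{-\tau}\lesssim W_k\lesssim|k|^2$. Put $\tilde T=W^{-1}TW$. Lemma \ref{lemTT} gives
\[
|\tilde T_{kk}|\lesssim c_0,\qquad|\tilde T_{lk}|\lesssim\frac{\langle j\rangle^2c_j}{\sqrt{\theta_k\theta_l}}\quad\text{for }j=l-k\ne0 .
\]
Since $|a_k|+|a_l|\ge\gamma|j|^{-\tau}$, the larger of $\theta_k$ and $\theta_l$ is $\gtrsim|j|^{-\tau}$. The smaller is at least $\kappa^2$. Hence $|\tilde T|_s\lesssim_s\kappa^{-1}\|w\|_{s+5+\tau/2}$. For small $c$, \eqref{neumann} applies and
\[
\cL(w)^{-1}=\cL_0^{-1}W(I+\tilde T)^{-1}W^{-1}.
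\]
The estimate follows from \eqref{prod} and \eqref{m}. The inverse is real because $\cL(w)$ is.
\end{proof}

\section{Inversion of the linearized operator: the resonant regime}\label{s5}

Let $w_0=w_0(\e,\nu)$ be a polynomial with coefficients in $\cH$, divisible by $\e$. Implicit constants may now depend on this polynomial. We say that \emph{property $\mathrm I(A,\delta)$ holds at $(\e,\nu)$} if, for every $w\in\cH$ with $\|w-w_0\|_\sigma\le\delta^A$, the operator $\cL(w)$ has a right inverse $\cQ(w):\cH\to\cH$ with
\begin{equation}\label{I}
\|\cQ(w)g\|_s\lesssim_s\delta^{-A}\big(\|g\|_{s+\sigma}+\|w\|_{s+\sigma}\|g\|_\sigma\big)\qquad\text{for all }s\ge0 .
\end{equation}
Distances in $\C^2$ are taken in the maximum norm, and we set $q=d+2$.

\begin{prop}\label{inv2}
Let $0<\vartheta<1$. There is $A\ge1$, depending only on $d,\tau,\vartheta$ and not on $w_0$, with the following property. Let $\Lambda$ be large enough, depending on $w_0$, and put $\delta=\Lambda^{-\vartheta}$. Then there is a set $\Sigma_\Lambda\subset\C^2$ of $O(\Lambda^{d/2})$ points such that $\mathrm I(A,\delta)$ holds whenever
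\begin{equation}\label{good}
0<\e\le\delta,\qquad\Lambda^{-1}\le\nu\le2\Lambda^{-1},\qquad\operatorname{dist}\big((\e,\nu),\Sigma_\Lambda\big)\ge\Lambda^{-q}.
\end{equation}
\end{prop}

\begin{proof}
The exponents $A_1,A_2,\dots$ below depend only on $d,\tau,\vartheta$. Call $k\neq0$ \emph{singular} if
\[
|a_k|+\Lambda^{-1}|k|^2\le\delta^{3/4},
\]
and \emph{regular} otherwise. A singular site satisfies $|k|\le\Lambda^{1/2}$, so there are $O(\Lambda^{d/2})$ of them. It also satisfies $|a_k|\ge\gamma\Lambda^{-\tau/2}$ and $|k|^\tau\ge\gamma\delta^{-3/4}$. Define $N$ by $N^{2\tau+4}=\delta^{-1/4}$. In this proof $\cK=\cL(w_0)-\cL_0$.

\smallskip\noindent\textsc{Step 1: reduction to one site.}
Fix a singular $k$. Let $\pi_k$, $\pi_k'$ and $\pi_k''$ project onto the modes $l$ with $l=k$, with $0<|l-k|\le N$, and with $|l-k|>N$, respectively. Choose $r_k\in\{\delta^{1/2}|k|^{-2},\,4\delta^{1/2}|k|^{-2}\}$ so that
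\begin{equation}\label{rk}
r_k\beta_k^2\notin\big(\tfrac12|k|^2|a_k|,\ 2|k|^2|a_k|\big).
\end{equation}
We let $(\e,\nu)$ range over the complex polydisc
\[
\mathcal D_k=\{|\e|\le\delta^{3/4},\ |\nu|\le r_k\}.
\]
It contains the real rectangle in \eqref{good}, and on it $\|w_0\|_s\lesssim_s|\e|$.

For $0<|l-k|\le N$ we have $\frac\gamma2N^{-\tau}\le|a_l|\lesssim N$, $|\nu||l|^2\lesssim N^2\delta^{1/2}$ and $|\nu\beta_l|\lesssim N\delta^{1/2}$. Thus $|m_l+a_l^2|\lesssim N^3\delta^{1/2}$, and so $|m_l|\gtrsim N^{-2\tau}$. Put $\Gamma_k=\cL_0^{-1}\pi_k'$. By \eqref{K}, and by \eqref{T} for the second bound,
\[
|\cK\Gamma_k|_s\lesssim_s|\e|N^{2\tau+2}\le\delta^{1/2},\qquad
|\cK\pi_k|_s\lesssim_s|\e|\big(|a_k|+|\nu|^2\beta_k^2\big).
\]
We can therefore define
\[
Y_k=(I+\cK\Gamma_k)^{-1}\cK\pi_k,\qquad S_k=m_k+\pi_kY_k:\ E_k\to E_k .
\]
The matrix $S_k$ has size $d-1$ and is holomorphic near $\mathcal D_k$. It satisfies $|S_k|\le1$, and
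\begin{equation}\label{Y}
|Y_k|_s\lesssim_s|\e|\big(|a_k|+|\nu|^2\beta_k^2\big).
\end{equation}
From $Y_k=\cK\pi_k-\cK\Gamma_kY_k$ we obtain
\begin{equation}\label{quasi}
\cL(w_0)(\pi_k-\Gamma_kY_k)=S_k\pi_k+\pi_k''Y_k .
\end{equation}

\smallskip\noindent\textsc{Step 2: the zeros of $\det S_k$.}
On the circle $|\nu|=r_k$, condition \eqref{rk} and $|a_k|\le\delta^{3/4}$ give
\[
|m_k|\ge\tfrac13\big(r_k|k|^2|a_k|+r_k^2\beta_k^2\big)-a_k^2\ge\tfrac14\big(\delta^{1/2}|a_k|+r_k^2\beta_k^2\big).
\]
By \eqref{Y}, $|S_k-m_k|\lesssim\delta^{1/4}|m_k|$ on this circle. By Rouch\'e's theorem, $\det S_k(\e,\cdot)$ has as many zeros $\nu_1(\e),\dots,\nu_n(\e)$ in $|\nu|<r_k$ as $m_k^{d-1}$. In particular $n<2d$. The polynomial
\[
P_k(\e,\nu)=\prod_{i=1}^n\big(\nu-\nu_i(\e)\big)
\]
has coefficients holomorphic in $\e$, by the argument principle, and $|P_k|\le1$ on $\mathcal D_k$. The function $\det S_k/P_k$ has no zeros, so the minimum principle in $\nu$ gives
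\begin{equation}\label{detP}
|\det S_k|\ge\Lambda^{-A_1}|P_k|\qquad\text{on }\mathcal D_k .
\end{equation}

Consider the resultant
\[
R_k(\e)=\prod_{i,i'}\big(\nu_i(\e)-\overline{\nu_{i'}(\bar\e)}\big).
\]
It is holomorphic for $|\e|\le\delta^{3/4}$, and each factor has modulus at most $1$. For real $\e$ we thus have $|R_k(\e)|\le2|\operatorname{Im}\nu_i(\e)|$ for each $i$. Hence
\begin{equation}\label{PR}
|P_k(\e,\nu)|\ge\big(|R_k(\e)|/2\big)^{2d}\qquad\text{for real }\e,\nu .
\end{equation}

At $\e=0$ we have $S_k=m_k$. The substitution $\nu=-ia_kt$ gives
\[
m_k=-a_k^2\big(1-|k|^2t+\beta_k^2t^2\big).
\]
Since $|k|>2|\bb|$, the roots $t$ are real, and they satisfy $t\ge|k|^{-2}$. So all the $\nu_i(0)$ lie on the same half of the imaginary axis, at distance at least $|a_k||k|^{-2}$ from $0$. It follows that $|R_k(0)|\ge\Lambda^{-A_2}$.

Let $Z_k$ be the set of zeros of $R_k$ in $|\e|<2\delta$, counted with multiplicity. Jensen's formula on the disc of radius $\delta^{3/4}$ gives $\#Z_k\le5A_2/\vartheta$. Divide $R_k$ by the Blaschke product of these zeros in the disc $|\e|<2\delta$. The quotient has no zeros there, has modulus at most $1$, and has modulus at least $|R_k(0)|$ at $0$. Harnack's inequality then yields
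\begin{equation}\label{Rlow}
|R_k(\e)|\ge\Lambda^{-3A_2}\prod_{\e_*\in Z_k}|\e-\e_*|\qquad\text{for }|\e|\le\delta .
\end{equation}

Define $\Sigma_\Lambda$ as the set of all points $(\e_*,\nu_i(\e_*))$ with $k$ singular, $\e_*\in Z_k$ and $1\le i\le n$. It has $O(\Lambda^{d/2})$ elements. Assume \eqref{good}, and fix a singular $k$. There are two cases.

If $|\e-\e_*|>\Lambda^{-2dq-2}$ for all $\e_*\in Z_k$, then \eqref{PR} and \eqref{Rlow} give $|P_k(\e,\nu)|\ge\Lambda^{-A_3}$.

Otherwise $|\e-\e_*|\le\Lambda^{-2dq-2}$ for some $\e_*\in Z_k$. Then \eqref{good} forces $|\nu-\nu_i(\e_*)|\ge\Lambda^{-q}$ for all $i$. Cauchy's estimate gives $|\partial_\e P_k|\le\Lambda$ for $|\e|\le2\delta$. Hence $|P_k(\e,\nu)|\ge\Lambda^{-2dq}-\Lambda^{-2dq-1}$.

In both cases, \eqref{detP} and $|S_k|\le1$ imply
\begin{equation}\label{Sinv}
|S_k^{-1}|\le\Lambda^{A_4}.
\end{equation}

\smallskip\noindent\textsc{Step 3: the right inverse.}
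Assume \eqref{good}. Let $\pi_{\rm reg}$ project onto the regular sites, and put
\[
\cQ_0=\cL_0^{-1}\pi_{\rm reg}+\sum_{k\text{ singular}}(\pi_k-\Gamma_kY_k)S_k^{-1}\pi_k .
\]
By \eqref{Y} and \eqref{Sinv}, $|\cL_0\cQ_0|_s\lesssim_s\Lambda^{A_5}$. By \eqref{quasi}, $\cL(w)\cQ_0=I+\mathcal E$, where
\[
\mathcal E=\cK\cL_0^{-1}\pi_{\rm reg}+\sum_{k\text{ singular}}\pi_k''Y_kS_k^{-1}\pi_k+\big(\cL(w)-\cL(w_0)\big)\cL_0^{-1}\,\cL_0\cQ_0 .
\]
At regular sites $p_k\ge\delta^{3/4}$. By \eqref{Ta}, the first term has $s$-norm $O_s(\delta^{1/4})$.

For the second term, $|\pi_k''Y_k|_s\le N^{-t}|Y_k|_{s+t}\lesssim_{s,t}N^{-t}$ for every $t$. Since $N$ is a fixed positive power of $\Lambda$, the sum has $s$-norm $O_s(\delta)$.

For the third term we use \eqref{Ta}, the last part of Lemma \ref{entries}, and $p_k\ge\Lambda^{-1}$. Altogether,
\[
|\mathcal E|_s\lesssim_s\delta^{1/4}+\Lambda^{A_5+1}\|w-w_0\|_{s+4}.
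\]
Take $A=(2A_5+2)/\vartheta$. If $\|w-w_0\|_\sigma\le\delta^A$, then $|\mathcal E|_0\le\frac12$. Thus $\cL_0^{-1}(\cL_0\cQ_0)(I+\mathcal E)^{-1}$ is a right inverse of $\cL(w)$. It satisfies \eqref{I}, by \eqref{prod}, \eqref{neumann} and \eqref{m}. Since $\cL(w)$ is real, taking the real part gives a right inverse on $\cH$.
\end{proof}

\section{Construction of an approximate solution}\label{s6}

\begin{lem}\label{approx}
For every integer $M\ge1$ there is a polynomial $w_0(\e,\nu)$ with coefficients in $\cH$, divisible by $\e$, such that for small $\e,\nu\ge0$
\[
\|\cF(w_0)\|_0\lesssim(\e+\nu)^{M+1},\qquad\|w_0-\e\pw^{-2}\PP f\|_s\lesssim_s\e(\e+\nu).
\]
\end{lem}

\begin{proof}
The Taylor expansion of \eqref{defF} in $(w,\e,\nu)$ at the origin is $\pw^2w-\e\PP f$ plus terms of degree at least two. All its terms take values in $\cH$. Look for $w_0=\sum_{n=1}^Mw_{[n]}$, with $w_{[n]}$ homogeneous of degree $n$ in $(\e,\nu)$. The terms of degree $n$ in $\cF(w_0)$ vanish exactly when $\pw^2w_{[n]}$ equals an expression in $w_{[1]},\dots,w_{[n-1]}$.

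Since $\omega$ is Diophantine, $\pw$ is invertible on $\cH$. So these equations have a unique solution, and $w_{[1]}=\e\pw^{-2}\PP f$. As $\cF(0)=0$ for $\e=0$, each $w_{[n]}$ is divisible by $\e$. Taylor's formula in $(\e,\nu)$ gives the bound on $\cF(w_0)$.
\end{proof}

\section{The Nash--Moser scheme}\label{s7}

\begin{prop}\label{NM}
Let $A\ge1$, and take $w_0$ from Lemma \ref{approx} with $M\ge15A$. There is $\delta_0>0$, depending also on the constants in \eqref{I}, with the following property. If $0<\e,\nu\le\delta\le\delta_0$ and $\mathrm I(A,\delta)$ holds at $(\e,\nu)$, then there is $w\in\cH$ with
\[
\cF(w)=0,\qquad\|w-w_0\|_s\lesssim_s\delta^{11}\quad\text{for all }s\ge0 .
\]
\end{prop}

\begin{proof}
Put $N_n=\delta^{-A(3/2)^n}$ and $F_n=I+\nabla\Phi(w_n)$, and define
\[
\zeta_n=-\cQ(w_n)\cF(w_n),\qquad u_n=\PP(F_n\zeta_n),\qquad w_{n+1}=w_n+\Pi_{N_n}u_n .
\]
We prove by induction that
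\begin{equation}\label{ind}
\|w_n-w_0\|_{2\sigma}\le\delta^A,\qquad\|\cF(w_n)\|_0\le N_n^{-14}.
\end{equation}
Lemma \ref{approx} gives this for $n=0$. Assume it up to the index $n$. All constants below are independent of $n$ and $\delta$.

\smallskip\noindent\textsc{High norms.}
For $i\le n$ we have $\|w_i\|_{2\sigma}\le1$. So \eqref{tameF} and \eqref{I} give
\[
\|\zeta_i\|_s+\|u_i\|_s\lesssim_sN_0\big(1+\|w_i\|_{s+2\sigma}\big).
\]
Therefore $1+\|w_{i+1}\|_{s+2\sigma}\le C_sN_i^{2\sigma+1}(1+\|w_i\|_{s+2\sigma})$. We have $\prod_{i<n}N_i\le N_n^2$ and $C_s^n\lesssim_sN_n$. It follows that $\|w_n\|_s\lesssim_sN_n^{4\sigma+3}$, and
\begin{equation}\label{high}
\|\cF(w_n)\|_s+\|\zeta_n\|_s+\|u_n\|_s\lesssim_sN_n^{4\sigma+4}\qquad\text{for all }s .
\end{equation}

\smallskip\noindent\textsc{Interpolation.}
The exponent in \eqref{high} does not depend on $s$. So \eqref{interp} with $t$ large, together with \eqref{ind}, gives $\|\cF(w_n)\|_s\lesssim_sN_n^{-13}$ for all $s$. By \eqref{I}, $\|\zeta_n\|_0+\|u_n\|_0\lesssim N_n^{-12}$. Interpolating again,
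\begin{equation}\label{low}
\|\zeta_n\|_s+\|u_n\|_s\lesssim_sN_n^{-11}\qquad\text{for all }s .
\end{equation}
The same bound holds at the earlier steps. Summing gives $\|w_{n+1}-w_0\|_s\lesssim_sN_0^{-11}$. This implies the first inequality of \eqref{ind} at step $n+1$.

\smallskip\noindent\textsc{The new error.}
By Lemma \ref{lin}, \eqref{tameF} and Taylor's formula,
\[
\|\cF(w_{n+1})\|_0\lesssim\|\zeta_n\|_1\|\cF(w_n)\|_1+\|u_n-\Pi_{N_n}u_n\|_\sigma+\|u_n\|_\sigma^2\lesssim N_n^{-22}.
\]
For small $\delta$ this is at most $N_n^{-21}=N_{n+1}^{-14}$, which closes the induction. By \eqref{low}, the sequence $w_n$ converges in every norm, and its limit has the stated properties.
\end{proof}

\section{Measure estimates}\label{s8}

\begin{lem}\label{lemT}
Condition \eqref{T} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $d=2$ and $\omega\ne0$;
\item[(ii)] $\bb$ is a multiple of an integer vector;
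\item[(iii)] $d=3$, for any given $\bb$ and almost every $\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Case (i) follows from \eqref{T2}, whose proof used only $\omega\neq0$. In case (ii), the nonzero values of $|\bb\cdot k|$ are bounded below.

In case (iii) we may assume $\bb\ne0$, and only the $k$ with $|\bb\cdot k|\le1$ matter. There are $O(R^2)$ of them with $R\le|k|<2R$. For each, the set of $\omega$ in a fixed ball with $|\omega\cdot k|\le|k|^{-2}$ has measure $O(R^{-3})$. Sum over dyadic $R$ and apply the Borel--Cantelli lemma. For almost every $\omega$ we get $\inf|k|^2|\omega\cdot k|>0$, the infimum being over the nonzero $k$ with $|\bb\cdot k|\le1$.
\end{proof}

Now fix $0<\eta<1$, and fix $\omega\in\DC(\gamma,\tau)$ satisfying \eqref{T}. Put $\vartheta=(1-\eta)/2$. Take $A$ from Proposition \ref{inv2}, and then $w_0$ from Lemma \ref{approx} with $M\ge15A$. This order of choices is possible because $A$ does not depend on $w_0$.

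System \eqref{tw} with frequency $\rho\omega$, $\rho>0$, corresponds through Lemma \ref{lag} to the parameters
\begin{equation}\label{curve}
\nu=(\rho\lambda)^{-1},\qquad\e=\rho^{-2}\lambda^{\eta-1}.
\end{equation}
Let $\Lambda$ be the power of $2$ with $\Lambda^{-1}\le\nu<2\Lambda^{-1}$, and let $\delta=\Lambda^{-\vartheta}$. For $\rho$ in a compact subset of $(0,\infty)$ we have $\e\simeq\delta^2$. So the first two conditions of \eqref{good} hold for large $\lambda$. For such $\lambda$, call $(\rho,\lambda)$ \emph{bad} if the third condition fails.

\begin{lem}\label{meas}
The set of $\lambda$ for which $(1,\lambda)$ is bad has finite measure. For almost every $\rho>0$, the set of $\lambda$ for which $(\rho,\lambda)$ is bad is bounded.
\end{lem}

\begin{proof}
Restrict $\rho$ to a compact interval of $(0,\infty)$. The inverse of \eqref{curve} is
\[
\rho=(\nu^{1-\eta}/\e)^{1/(1+\eta)},\qquad\lambda=(\rho\nu)^{-1}.
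\]
Take two pairs with the same $\Lambda$ whose parameters lie within $\Lambda^{-q}$ of the same point of $\Sigma_\Lambda$. Since $\e,\nu\gtrsim\Lambda^{-1}$, their values of $\e$ and $\nu$ have relative differences $O(\Lambda^{1-q})$. Their values of $\rho$ then differ by $O(\Lambda^{1-q})$, and their values of $\lambda$ by $O(\Lambda^{2-q})$.

So the bad pairs at scale $\Lambda$ project, on either axis, into a set of measure $O(\Lambda^{d/2+2-q})=O(\Lambda^{-d/2})$. This is summable over dyadic $\Lambda$, which proves the first claim. The second follows from the Borel--Cantelli lemma.
\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{s9}

We first explain how \eqref{asy} is obtained. Suppose that $\cF(w)=0$, that $\nu\lesssim\e$, and that $\|w-w_0\|_s\lesssim_s\e^2$ for all $s$. By Lemmas \ref{chart} and \ref{approx}, in every $C^s$ norm,
\[
\xi=\e\pw^{-2}\PP f+O(\e^2),\qquad X^{-1}=\id+O(\e).
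\]
The pressure solves $\Delta P=\e\nu^{-2}\dive f+\dive(B\cdot\nabla B-U\cdot\nabla U)$. With \eqref{UB}, we get in every $C^s$ norm
\begin{equation}\label{exp}
\begin{gathered}
U=\e\nu^{-1}\pw^{-1}\PP f+O(\e^2\nu^{-1}),\qquad B=\e\pb\pw^{-2}\PP f+O(\e^2),\\
P=\e\nu^{-2}\Delta^{-1}\dive f+O(\e^2\nu^{-2}).
\end{gathered}
\end{equation}
For the parameters \eqref{curve}, this is \eqref{asy} with frequency $\rho\omega$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\lambda$ be large and suppose that $(\rho,\lambda)$ is not bad. Propositions \ref{inv2} and \ref{NM} give a zero $w$ of $\cF$ with $\|w-w_0\|_s\lesssim_s\delta^{11}\lesssim\e^2$. So \eqref{exp} holds. Taking $\rho=1$ and using Lemma \ref{meas} proves (i).

For (ii) and (iii), take $\nu=1/\lambda$, $A=1$, $M=15$ and $\delta=\e$. In (ii) we have $\e=\nu^{1-\eta}$, and $\e/\kappa\to0$ by \eqref{kappa}. In (iii) we have $\kappa\gtrsim1$, so $\e/\kappa$ is small if $\e_0$ is. In both cases $\nu\le\e$, and $\|w-w_0\|_\sigma\le\delta$ implies $\|w\|_\sigma\lesssim\e$. Proposition \ref{inv1} therefore gives $\mathrm I(1,\delta)$. Proposition \ref{NM} and \eqref{exp} conclude the proof.
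\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $d=2$, almost every $\omega$ is Diophantine with each exponent $\tau>1$, and $\eta_*\to1$ as $\tau\to1$. Apply Lemma \ref{lemT} and Theorem \ref{thm2}(ii).

For $d=3$, let $\mathcal G$ be the set of Diophantine $\omega$ for which the conclusion holds. Almost every $\omega$ is Diophantine and satisfies \eqref{T}. For each such $\omega$, Lemma \ref{meas} and the first paragraph of the previous proof show that $\rho\omega\in\mathcal G$ for almost every $\rho>0$. By Fubini's theorem $\mathcal G$ has full measure, provided it is measurable.

To check measurability, fix $\gamma,\tau,\lambda_0$. Consider the pairs $(\omega,(C_s)_{s\in\mathbb N})\in\DC(\gamma,\tau)\times\R^{\mathbb N}$ such that every $\lambda\ge\lambda_0$ admits a solution obeying \eqref{asy} for all integers $s$. They form a closed set, by the Arzel\`a--Ascoli theorem. So $\mathcal G$ is a countable union of projections of closed sets. It is thus an analytic set, and hence Lebesgue measurable.
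\end{proof}

Theorem \ref{thm3} relies on a lower bound for $B$ which is valid for all solutions, whatever the size of $U$. Part (i) below adapts an argument of Marchioro \cite{Ma} for the Navier--Stokes equations. Part (ii) is not needed for the theorem. It shows that, for almost every $\bb$, the obstruction is present for every force that is not a gradient.

\begin{prop}\label{lower}
Let $d=2$, $\omega\in\R^2$, $\eta>0$ and $\lambda\ge1$. There is $c>0$, independent of $\lambda$, such that every solution of \eqref{tw} satisfies:
\begin{enumerate}
\item[(i)] $\|B\|_{C^1}\ge c\min\{1,\lambda^{\eta-1}\}$, if $\bb_1\ne0$ and $f=(0,\cos x_1)$;
\item[(ii)] $\|B\|_{H^S}\ge c\min\{1,\lambda^{\eta-1}\}$ for some $S=S(\bb)$, if $\bb$ is Diophantine and $\PP f\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mu$ be the norm of $B$ in question. We may assume that $\mu$ is small, and we must show $\lambda^{1+\eta}\lesssim\mu\lambda^2$.

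(i) Here $\|\cdot\|$ is the $L^2$ norm. Write $U=V_1+V_2+V'$, where $V_i$ contains the modes $\pm e_i$ and $V'$ the modes with $|k|^2\ge2$. Test the momentum equation against $-\Delta U-U=(-\Delta-1)V'$. The drift, the pressure and the force drop out. So does $U\cdot\nabla U$, by the two-dimensional energy and enstrophy identities. We obtain
\[
\tfrac12\|\Delta V'\|^2\le\|(\bb+B)\cdot\nabla B\|\,\|\Delta V'\| ,
\]
and therefore $\|V'\|_{H^2}\lesssim\mu$.

Put $V=V_1+V_2$. The field $V\cdot\nabla V$ has no component on the modes $\pm e_i$. Projecting the momentum equation onto these modes gives
\[
\|(\lambda\pw+1)V_1-\lambda^{1+\eta}f\|+\|(\lambda\pw+1)V_2\|\lesssim\mu(1+\|V\|).
\]
The induction equation gives $|\bb_1|\|V_1\|\le\|\pb U\|\lesssim\mu(\lambda+\|V\|)$. Since $\|V_2\|\le\|(\lambda\pw+1)V_2\|$, we find $\|V\|\lesssim\mu(\lambda+\|V\|)$. Hence $\|V\|\lesssim\mu\lambda$. The displayed inequality now yields $\lambda^{1+\eta}\lesssim\mu\lambda^2$.

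(ii) We use the following straightening theorem, \cite[Proposition 6.1]{CMT}, which comes from \cite[Proposition 4.1]{BM}. For Diophantine $\bb$ there is $S$ such that, for every divergence-free $B$ of zero average with $\|B\|_{H^S}$ small, one has $\bb+B=X_*\bb$ for a diffeomorphism $X$ with $\|X-\id\|_{C^1}\lesssim\|B\|_{H^S}$.

Write $\lambda\omega+U=X_*z$. The induction equation becomes $\pb z=0$, so $z$ is constant. Thus $\lambda\omega+U=z+O(\mu|z|)$ uniformly. Averaging gives $|z-\lambda\omega|\lesssim\mu|z|$, whence $\|U\|_{L^\infty}\lesssim\mu\lambda$. Finally, test the momentum equation against $\PP f$ and move all derivatives onto the test function. This gives $\lambda^{1+\eta}\|\PP f\|_{L^2}^2\lesssim\mu\lambda^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Theorem \ref{thm2}(i) and Lemma \ref{lemT} show that (b) implies (a).

Assume (a). After exchanging the coordinates if necessary, $\bb_1\ne0$, and Proposition \ref{lower}(i) forces $\eta<1$. Now take any smooth $f$ of zero average. Let $V\in L^2$ be a weak limit point of $\lambda_n^{-\eta}U_n$. Divide the momentum equation by $\lambda_n^{1+\eta}$ and apply $\PP$. Since $\eta<1$, passing to the limit in distributions gives
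\[
\pw V=\PP f .
\]
If $\omega$ is not Diophantine, there are $k_n\in\Z^2$ with $2\le|k_1|<|k_2|<\cdots$ and $|\omega\cdot k_n|\le|k_n|^{-n}$. The field
\[
f=\sum_{n\ge1}|k_n|^{-n}\,\frac{k_n^\perp}{|k_n|}\cos(k_n\cdot x)
\]
is smooth and divergence-free. For this $f$, the equation $\pw V=f$ requires $|\hat V(k_n)|\ge\frac12$ for all $n$. This contradicts $V\in L^2$.
\end{proof}

\end{document}
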